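\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\up}[1]{\beta{\uparrow}#1}

\title{Additive approximability of choice number and chromatic number in proper minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that in every proper minor-closed class, the choice number can be approximated in polynomial time with additive error $16$, independently of the class. Thus a conjecture of Kawarabayashi, Demaine and Hajiaghayi holds for the choice number, although Dvo\v{r}\'ak and Kawarabayashi showed that its counterpart for the chromatic number fails unless $\text{P}=\text{NP}$. The algorithm finds an induced subgraph of bounded tree-width whose choice number is within $16$ of that of the input graph.

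We also answer the two questions on the chromatic number that Dvo\v{r}\'ak and Kawarabayashi left open. A graph $G$ excluding a fixed $t$-apex minor can be colored in polynomial time with at most $\chi(G)+(t+11)/2$ colors. This asymptotically halves the best previous error, and the coefficient $1/2$ is optimal. For triangle-free graphs, no additive error independent of the class is attainable.
\end{abstract}

A graph $G$ is \emph{$k$-choosable} if it has a proper coloring from every assignment of lists of at least $k$ colors to its vertices. The least such $k$ is the \emph{choice number} $\ch(G)$. Computing it appears to be even harder than computing the chromatic number $\chi(G)$: already for planar graphs, $4$-choosability is $\Pi_2^p$-complete~\cite{gutner}. For graphs on a fixed surface, however, both parameters can be approximated in polynomial time with additive error $2$, whatever the surface. This follows from the finiteness of the relevant sets of critical graphs~\cite{thomassen,postle}.

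Thomas conjectured that an absolute additive error can be attained for the chromatic number in every proper minor-closed class. Kawarabayashi, Demaine and Hajiaghayi~\cite{kdh}, in a paper on approximating the choice number, extended the conjecture to list coloring; see~\cite{dk} for this history. For the choice number, the problem reads as follows.

\begin{question}\label{que-list}
Is there a constant $\alpha$ such that in every proper minor-closed class, the choice number can be approximated in polynomial time with additive error at most $\alpha$?
\end{question}

Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} refuted the conjecture of Thomas. Unless $\text{P}=\text{NP}$, the additive error for the chromatic number of $K_{4k+1}$-minor-free graphs is at least $k$. They count the list coloring conjecture as refuted too, and so it is in any reading that contains ordinary coloring as the special case of equal lists. Their reduction does not decide Question~\ref{que-list}, though. From a planar graph with $s$ vertices it produces a $(4k+1)$-degenerate graph containing $K_{4k-4,s}$. For large $s$, the choice number of this graph lies between $4k-3$ and $4k+2$, whether or not the planar graph is $3$-colorable.

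The known algorithms for the choice number of $K_n$-minor-free graphs have errors growing with $n$. After the work of Kawarabayashi and Mohar~\cite{km}, additive error $n-2$ was obtained in~\cite{kdh}. The recent proofs that these graphs are $O(n)$-choosable~\cite{oailist,guxu} also yield only a linear error. For the chromatic number, a multiplicative factor of $2$ is available in all proper minor-closed classes~\cite{devos,dhk}, since their graphs split into two parts of bounded tree-width. That argument does not apply to lists, and as far as we know, not even a multiplicative factor independent of the class was known for the choice number.

Our main result is that up to an absolute constant, the choice number is always attained on a subgraph of bounded tree-width.

\begin{theorem}\label{thm-main}
For every proper minor-closed class $\GG$, there exist a constant $w$ and a polynomial-time algorithm that, given $G\in\GG$, finds an induced subgraph $G_0$ of tree-width at most $w$ such that
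$$\ch(G)\le\ch(G_0)+16.$$
Moreover, given any lists of size at least $\ch(G_0)+16$, a coloring of $G$ from these lists can be found in polynomial time.
\end{theorem}

The choice number of a graph of bounded tree-width can be computed in linear time~\cite{fellows}. Hence Question~\ref{que-list} has a positive answer.

\begin{corollary}\label{cor-main}
For every proper minor-closed class $\GG$, there is a polynomial-time algorithm that, given $G\in\GG$, returns an integer $c$ with $\ch(G)\le c\le\ch(G)+16$.
\end{corollary}

In proper minor-closed classes, the choice number is therefore easier to approximate additively than the chromatic number. Some error is unavoidable by the hardness result for planar graphs; we do not know the best constant. Theorem~\ref{thm-main} also reduces the problem of finding the largest choice number of a $K_n$-minor-free graph, up to an additive $16$, to graphs of tree-width bounded in terms of $n$.

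Let us return to the chromatic number, where the error has to depend on the class. A graph is \emph{$t$-apex} if deleting at most $t$ vertices makes it planar. The best previous additive errors are $n-2$ for $K_n$-minor-free graphs~\cite{kdh} and $t+3$ for graphs excluding a $t$-apex minor~\cite{dk}. Dvo\v{r}\'ak and Kawarabayashi asked whether the former can be improved, their lower bound being about $n/4$. We show that the right answer is asymptotically $n/2$.

\begin{theorem}\label{thm-half}
Let $t\ge1$ and let $H$ be a $t$-apex graph. There is a polynomial-time algorithm that colors any $H$-minor-free graph $G$ with at most $\chi(G)+\lfloor(t+11)/2\rfloor$ colors. In particular, for $n\ge5$, the additive error for $K_n$-minor-free graphs is at most $\lfloor(n+7)/2\rfloor$.
\end{theorem}

\begin{theorem}\label{thm-lower}
There is a constant $C$ such that for every $n$, unless $\text{P}=\text{NP}$, the chromatic number of $K_n$-minor-free graphs cannot be approximated in polynomial time with additive error at most $n/2-Cn^{3/4}$.
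\end{theorem}

Hadwiger's conjecture would give an estimate with error below $n/2$, namely the smaller of $n-1$ and the output of the $2$-approximation algorithm. However, a counterexample to that conjecture has been announced~\cite{oaihad}. Our proof uses no upper bound on $\chi(G)$.

Theorem~\ref{thm-half} also improves the error $\lceil(13t+172)/14\rceil$ obtained in~\cite{dk} for triangle-free graphs. The other question left open there is whether an absolute error is possible for such graphs. It is not.

\begin{theorem}\label{thm-trfree}
For every $q\ge1$, there exists $n$ such that it is NP-hard to distinguish $\chi(G)\le3q$ from $\chi(G)\ge4q$ for triangle-free $K_n$-minor-free graphs $G$.
\end{theorem}

Section~\ref{sec-layers} prepares the decomposition used by both algorithms. Theorem~\ref{thm-main} is proved in Section~\ref{sec-choice} and Theorem~\ref{thm-half} in Section~\ref{sec-chrom}. The hardness results are in Section~\ref{sec-hard}.

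\section{Layers in the structure theorem}\label{sec-layers}

Let $(T,\beta)$ be a rooted tree decomposition of a graph $G$. Following~\cite{dk}, we write $\up z$ for the intersection of $\beta(z)$ with the bag of the parent of $z$, and set $\up z=\emptyset$ for the root. The \emph{torso expansion} $G'$ arises from $G$ by making each set $\up z$ a clique. The \emph{home} of a vertex is the node nearest to the root whose bag contains it. Let $D_z$ be the set of vertices whose home is $z$ or a descendant of $z$. All neighbors in $G'$ of a vertex of $D_z$ lie in $D_z\cup\up z$.

A \emph{vortex} of depth $h$, with a \emph{boundary} of distinct vertices $v_1,\ldots,v_s$, is a graph together with a path decomposition of width at most $h$ that has $s$ bags, the $i$-th of which contains $v_i$. We use the structure theorem of Robertson and Seymour~\cite{rs} in the refined form due to Dvo\v{r}\'ak and Thomas~\cite{dt}. The following is part of its statement in~\cite[Theorem~16]{dk}.

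\begin{theorem}\label{thm-struct}
For every $t\ge1$ and every $t$-apex graph $H$, there is an integer $h\ge1$ as follows. Given an $H$-minor-free graph $G$, one can find in polynomial time a rooted tree decomposition $(T,\beta)$, and for each node $z$, sets $A'_z\subseteq A_z\subseteq\beta(z)$ with $\up z\subseteq A_z$, $|A_z|\le h$ and $|A'_z|\le t-1$, and a graph $\Gamma_z$ and vortices with the properties below. Here $B_z=\beta(z)\setminus A_z$.
\begin{itemize}
\item[(a)] The graph $G'[B_z]$ is the union of $\Gamma_z$ and at most $h$ pairwise vertex-disjoint vortices of depth $h$. The graph $\Gamma_z$ is null or is $2$-cell embedded in a surface of Euler genus at most $h$. Each vortex meets $\Gamma_z$ exactly in its boundary, which appears in order along a face of $\Gamma_z$, and these faces are distinct.
\item[(b)] If $y$ is a child of $z$ and $\up y$ contains a vertex of $\Gamma_z$ lying in no vortex, then $\up y\cap A_z\subseteq A'_z$.
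\end{itemize}
\end{theorem}

We fix $H$, $G$ and such a decomposition until the end of Section~\ref{sec-chrom}. Let $W_z$ be the set of vertices of the vortices at $z$. Every vertex of $B_z$ has home $z$, and every edge of $G'[B_z]$ with an end outside $W_z$ belongs to $\Gamma_z$. The sets $\up z$ are cliques of $G'$, so tree decompositions of the bags can be glued along them. Hence every $S\subseteq V(G)$ satisfies
\begin{equation}\label{eq-tw}
\tw(G[S])\le h+\max_z\tw(G'[S\cap B_z]).
\end{equation}
Euler genus is additive over components~\cite{mt}, and thus $\Gamma_z$ contains at most $h$ pairwise vertex-disjoint non-planar subgraphs.

\begin{lemma}\label{lemma-except}
In polynomial time we can find a set $Z_z\subseteq V(\Gamma_z)$ of size at most $8h+1$, non-empty unless $\Gamma_z$ is null, such that $\Gamma_z-Z_z$ has no clique of size $5$, together with an orientation of $\Gamma_z-Z_z$ of maximum outdegree at most $3$.
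\end{lemma}
\begin{proof}
By Euler's formula, each subgraph of $\Gamma_z$ with $s$ vertices has at most $3s+3h$ edges. By the deficiency version of Hall's theorem, we can assign all but at most $3h$ edges to one of their ends so that each vertex receives at most three edges. Orient each assigned edge away from its vertex. Put into $Z_z$ one end of each unassigned edge, the at most $5h$ vertices of a maximal family of disjoint copies of $K_5$, and one arbitrary vertex.
\end{proof}

Let $Z_z\subseteq Z\subseteq B_z$. The \emph{$Z$-layering} of $B_z$ consists of $X_0=W_z\cup Z$ and, for $i\ge1$, the set $X_i$ of vertices at distance $i$ from $X_0$ in $G'[B_z]$. These \emph{layers} partition $B_z$, because $\Gamma_z$ is connected or null. Each edge of $G'[B_z]$ lies within one layer or joins consecutive layers. The graph $G'[B_z\setminus X_0]$ is a subgraph of $\Gamma_z-Z_z$ and inherits its orientation. For a child $y$ of $z$, the set $\up y\cap B_z$ is a clique, and therefore
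\begin{equation}\label{eq-four}
\text{if $\up y$ meets $X_j$ for some $j\ge2$, then $|\up y\cap B_z|\le4$.}
\end{equation}

The next lemma is a standard ingredient of Baker's technique~\cite{baker,devos}.

\begin{lemma}\label{lemma-layers}
Any $r$ consecutive layers of the $Z$-layering induce a subgraph of $G'$ whose tree-width is bounded by a function of $h$, $|Z|$ and $r$.
\end{lemma}
\begin{proof}
Obtain $\Gamma^+$ from $\Gamma_z$ by joining consecutive boundary vertices of each vortex and adding a vertex $\rho$ adjacent to all of $X_0\cap V(\Gamma_z)$. The Euler genus of $\Gamma^+$ is at most $h+2(h+|Z|)$. Indeed, we can draw a hub in the face of each vortex, adjacent to its boundary, join $\rho$ to the hubs and to $Z\cap V(\Gamma_z)$ using one handle per edge, and contract the hubs into $\rho$.

Consider the layers $X_i,\ldots,X_{i+r-1}$. In $\Gamma^+$, delete the later layers and contract the earlier ones into $\rho$. The resulting graph has radius at most $r$ and bounded genus, so its tree-width is bounded by a theorem of Eppstein~\cite{eppstein}. If $i\ge1$, it contains the subgraph in question. If $i=0$, take its tree decomposition and replace each boundary vertex in each bag by the corresponding bag of its vortex. Since each boundary forms a path in $\Gamma^+$, this gives a tree decomposition that also covers the vortices. The bags grow by a factor of at most $h+1$.
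\end{proof}

\section{Approximating the choice number}\label{sec-choice}

Fix a positive integer $k$. In this section, ``bounded'' means bounded by a function of $H$ and $k$. We aim either to find a subgraph of bounded tree-width that is not $k$-choosable, or to show that $G$ is $(k+16)$-choosable.

The proof has two ideas. First, unless such a subgraph exists, all but boundedly many of the pieces attached to a set $A_z$ tolerate an arbitrary precoloring of $A_z$. This is shown afresh at each node, so errors do not accumulate down the tree. Second, the exceptional pieces and the vortices form a \emph{core} of bounded tree-width, which has to be colored all at once. We reserve colors in advance so that its coloring extends to the surfaces. The colors to reserve depend on the yet unknown coloring of $A_z$, so we prepare for every possible coloring of $A_z$, each in a different layer.

For disjoint sets $A,J\subseteq V(G)$, we say that $J$ is \emph{safe over $A$} if $G[J]$ can be colored from every list assignment $L$ satisfying
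$$|L(v)|\ge k-|N_G(v)\cap A|\quad\text{for all }v\in J.$$
In particular, $\{v\}$ is safe over $A$ exactly when $v$ has at most $k-1$ neighbors in $A$. The following lemma, valid in any graph, extends the classical argument~\cite{ert} that $K_{k,k^k}$ is not $k$-choosable.

\begin{lemma}\label{lemma-pigeon}
Let $A,J_1,\ldots,J_m$ be pairwise disjoint sets of vertices, where $m\ge k^{|A|}$. If none of $J_1,\ldots,J_m$ is safe over $A$, then $G[A\cup J_1\cup\ldots\cup J_m]$ is not $k$-choosable.
\end{lemma}
\begin{proof}
We may assume $m=k^{|A|}$. Let $L_i$ be a list assignment showing that $J_i$ is not safe. Give the vertices of $A$ pairwise disjoint lists of $k$ colors not used by any $L_i$, and let $\varphi_1,\ldots,\varphi_m$ be all the colorings of $A$ from these lists. Give $v\in J_i$ the list $L_i(v)\cup\varphi_i(N_G(v)\cap A)$, which has size at least $k$. A proper coloring from these lists would agree with some $\varphi_i$ on $A$, and would thus color $G[J_i]$ from $L_i$.
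\end{proof}

If $|A|$ and $\tw(G[J])$ are bounded, then safety can be tested in polynomial time. Form a graph from the independent set $A$ and $k^{|A|}$ disjoint copies of $G[J]$, each joined to $A$ as in $G$. If $J$ is safe, this graph is clearly $k$-choosable, and otherwise it is not, by Lemma~\ref{lemma-pigeon}. It has bounded tree-width, so the algorithm of~\cite{fellows} applies.

The colors are reserved using the next lemma.

\begin{lemma}\label{lemma-reserve}
Let $F$ be an oriented graph of maximum outdegree at most $3$, whose vertex set is partitioned into sets $P$ and $Y$. Suppose that each $u\in Y$ has a list of at least $16$ colors. Then in polynomial time, we can choose for each $u\in Y$ a subset $R(u)$ of its list such that $|R(u)|$ is one more than the number of outneighbors of $u$ in $P$, and $R(u)\cap R(v)=\emptyset$ for all adjacent $u,v\in Y$.
\end{lemma}
\begin{proof}
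Let $r(u)\le4$ be the prescribed size of $R(u)$. Then $u$ has at most $4-r(u)$ outneighbors in $Y$. Counting each edge of $F[Y]$ at its tail, we get
\begin{align*}
\sum_{u\in Y}\Bigl(r(u)+\sum_{v\in N_F(u)\cap Y}r(v)\Bigr)
&\le\sum_{u\in Y}\bigl(r(u)+(4-r(u))(r(u)+4)\bigr)\\
&=\sum_{u\in Y}\bigl(16+r(u)-r(u)^2\bigr)\le16|Y|.
\end{align*}
Hence, if $Y\neq\emptyset$, some $u\in Y$ satisfies $r(u)+\sum_{v\in N_F(u)\cap Y}r(v)\le16$. Choose the sets for $F-u$ by induction. At least $r(u)$ colors in the list of $u$ are then unused by its neighbors.
\end{proof}

Let us now describe the algorithm. Set $K=k+16$ and $N=K^h$. We process the nodes of $T$ from the leaves to the root, and define for each node $z$ a layering of $B_z$ and a core $C_z\subseteq D_z$.

The \emph{pieces} at $z$ are the sets $\{v\}$ for $v\in B_z$ and the cores $C_y$ of the children $y$ of $z$. They are disjoint from each other and from $A_z$. Test which of them are safe over $A_z$.
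\begin{itemize}
\item If at least $k^h$ pieces are unsafe, stop and output the subgraph induced by $A_z$ and $k^h$ of them. It is not $k$-choosable by Lemma~\ref{lemma-pigeon}.
\item Otherwise, let $Z$ consist of $Z_z$, the vertices $v\in B_z$ for which $\{v\}$ is unsafe, and the vertices of $\up y\cap B_z$ for all children $y$ for which $C_y$ is unsafe. Let $X^z_0,X^z_1,\ldots$ be the $Z$-layering of $B_z$. Call a child $y$ \emph{tied} if $\up y\cap B_z\subseteq X^z_0\cup X^z_1$, and \emph{loose} otherwise. Define
$$C_z=(A_z\setminus\up z)\cup X^z_0\cup\ldots\cup X^z_N\cup\bigcup_{y\text{ a tied child of }z}C_y.$$
\end{itemize}
If the core $C$ of the root gets defined, test whether $G[C]$ is $k$-choosable. If it is not, output $G[C]$. If it is, the algorithm \emph{accepts}.

At each node we have $|Z|\le8h+1+hk^h$. A core can meet $B_y$ only in $X^y_0\cup\ldots\cup X^y_N$. By Lemma~\ref{lemma-layers} and~(\ref{eq-tw}), all cores therefore induce subgraphs of bounded tree-width, and the algorithm runs in polynomial time. The subgraph output in the first case also has bounded tree-width: after deleting at most $h+k^h$ vertices, it is a disjoint union of subgraphs induced by cores.

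\begin{lemma}\label{lemma-accept}
If the algorithm accepts, then $G$ is $K$-choosable, and a coloring from given lists of size $K$ can be found in polynomial time.
\end{lemma}
\begin{proof}
By the choice of the sets $Z$ and by~(\ref{eq-four}), the following hold at each node $z$.
\begin{itemize}
\item[(i)] Each vertex of $B_z\setminus X^z_0$ has at most $k-1$ neighbors in $G$ that belong to $A_z$.
\item[(ii)] If $y$ is a loose child of $z$, then $C_y$ is safe over $A_z$ and $|\up y\setminus A_z|\le4$.
\end{itemize}
Call a node a \emph{head} if it is the root or a loose child. The \emph{cluster} of a head $x$ consists of $x$ and the nodes reached from $x$ by descending through tied children only. The clusters partition $V(T)$, and $C_x$ is the union of the sets $(A_z\setminus\up z)\cup X^z_0\cup\ldots\cup X^z_N$ over the nodes $z$ in the cluster of $x$. Since the nodes whose bags contain a given vertex form a subtree, the definition of a tied child gives the following.
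\begin{itemize}
\item[(iii)] A vertex of $X^z_j$ with $j\ge2$ belongs to no bag in the cluster of $z$ other than $\beta(z)$.
\end{itemize}

Let $L$ be an assignment of lists of size $K$. We process the heads from the root downwards, each time coloring the vertices whose home lies in the cluster of the current head $x$. When $x$ is reached, $\up x$ is colored and no vertex of $D_x$ is. We proceed in three steps.

\medskip\noindent\emph{Step 1: reserving colors.}
Let $z$ be a node of the cluster. Enumerate all functions that assign to each $a\in A_z$ a color from $L(a)$ as $\varphi^z_1,\varphi^z_2,\ldots$; there are at most $N$ of them. For each such index $i\ge1$, let $Y^z_i=\bigcup_{j>i}X^z_j$, and give each $u\in Y^z_i$ the list
$$L(u)\setminus\varphi^z_i(N_G(u)\cap A_z).$$
By (i), this list has at least $17$ colors. Apply Lemma~\ref{lemma-reserve} to the oriented graph $G'[X^z_i\cup Y^z_i]$, with $P=X^z_i$ and $Y=Y^z_i$, and denote the resulting sets by $R^z_i(u)$. For each $v\in X^z_i$, call a color \emph{forbidden} at $v$ if it belongs to $R^z_i(u)$ for an outneighbor $u\in Y^z_i$ of $v$.

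A vertex lies in $X^z_i$ for at most one pair $(z,i)$. It has at most three outneighbors, and each reserved set has size at most four. Hence, over all nodes and indices together, at most $12$ colors are forbidden at any vertex.

\medskip\noindent\emph{Step 2: coloring the core.}
From the list of each $v\in C_x$, remove the forbidden colors and the colors of the neighbors of $v$ in $\up x$. If $x$ is the root, at least $k$ colors remain, and $G[C_x]$ is $k$-choosable because the algorithm accepted. If $x$ is a loose child of a node $p$, then by (ii), the number of remaining colors is at least
$$K-12-4-|N_G(v)\cap A_p|=k-|N_G(v)\cap A_p|,$$
and $C_x$ is safe over $A_p$. In both cases $G[C_x]$ has a coloring from the remaining lists. We find one by dynamic programming over a tree decomposition of bounded width. Let $\psi$ denote the resulting proper partial coloring of $G$.

\medskip\noindent\emph{Step 3: extending to the surfaces.}
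Let $z$ be a node of the cluster. A vertex of $A_z$ either belongs to $\up x$ or has its home $y$ in the cluster. In the latter case, (iii) shows that it lies in $(A_y\setminus\up y)\cup X^y_0\cup X^y_1\subseteq C_x$. Thus $\psi$ colors all of $A_z$, and its restriction to $A_z$ is $\varphi^z_i$ for some index $i=i(z)$.

Discard the colors that $\psi$ gives to vertices of $Y^z_i$. Give each $u\in Y^z_i$ a color from $R^z_i(u)$ that $\psi$ does not use on the outneighbors of $u$ in $X^z_i$. The size of $R^z_i(u)$ makes this possible. Do this for all nodes $z$ of the cluster. Since $X^z_0\cup\ldots\cup X^z_i\subseteq C_x$, all vertices with home in the cluster are now colored. Only vertices in layers of index at least $2$ were changed, so by (iii), every set $A_z$ keeps its coloring. The layer $X^z_{i(z)}$ keeps its coloring as well.

It remains to check the edges $uv$ of $G$ with $u\in Y^z_i$, $i=i(z)$, and $v$ colored. If $v\notin\beta(z)$, then $v\in D_y$ for a child $y$ of $z$ with $u\in\up y$. Such a child is loose, so $v$ is not colored yet. Hence $v\in A_z\cup X^z_i\cup Y^z_i$, and there are four cases.
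\begin{itemize}
\item If $v\in A_z$, then its color $\varphi^z_i(v)$ does not belong to $R^z_i(u)$.
\item If $v\in Y^z_i$, then $R^z_i(u)$ and $R^z_i(v)$ are disjoint.
\item If $v\in X^z_i$ is an outneighbor of $u$, then $u$ avoided the color of $v$.
\item If $v\in X^z_i$ is an inneighbor of $u$, then all colors of $R^z_i(u)$ were forbidden at $v$.
\end{itemize}
The coloring is therefore proper, and we can continue with the next head.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose a graph $H\notin\GG$; it is $t$-apex for some $t\ge1$. All $H$-minor-free graphs are $d$-degenerate for a constant $d$~\cite{kostochka}, and thus $(d+1)$-choosable. Run the algorithm for $k=1,2,\ldots$ until it accepts. Whenever it does not accept, it outputs a subgraph that is not $k$-choosable. Hence it first accepts for some $k\le d+1$, and all the bounds depend only on $H$.

Let $G_0$ be the subgraph output for $k-1$, or a single vertex if $k=1$. Then $\ch(G_0)\ge k$. By Lemma~\ref{lemma-accept}, we have $\ch(G)\le k+16\le\ch(G_0)+16$, and we can color $G$ from any lists of this size after truncating them to $k+16$ colors.
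\end{proof}

\section{Approximating the chromatic number}\label{sec-chrom}

As in the $2$-approximation algorithm~\cite{devos,dhk}, we split the graph into two parts of bounded tree-width and color each optimally. The new point is that we choose the partition so that one of the parts is almost negligible in each bag. This lets the two parts share most of their colors.

\begin{proof}[Proof of Theorem~\ref{thm-half}]
Let $m=\lfloor(t+3)/2\rfloor$. For each node $z$, take the $Z_z$-layering $X_0,X_1,\ldots$ of $B_z$. Let $Q_z$ be the union of the layers $X_i$ such that $i\ge2$ is even and $G'[X_i]$ is planar. There are no edges between these layers, so $G'[Q_z]$ is planar. At most $h$ of the layers $X_i$ with $i\ge1$ are non-planar, so each component of $G'[B_z\setminus Q_z]$ lies within $2h+3$ consecutive layers. By Lemma~\ref{lemma-layers}, both $G'[Q_z]$ and $G'[B_z\setminus Q_z]$ have tree-width bounded in terms of $H$.

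We partition $V(G)$ into sets $V_1$ and $V_2$, starting from the root. When a node $z$ is reached, the vertices of $\up z$ are already placed. Let the \emph{major side} of $z$ be one of $V_1$ and $V_2$ that contains at least half of $\up z$, and let the \emph{minor side} be the other one. Put $Q_z$ on the minor side and all other vertices with home $z$ on the major side. By~(\ref{eq-tw}), both $G[V_1]$ and $G[V_2]$ have bounded tree-width.

We claim that for each node $z$, at most $m$ vertices of $\up z$ lie on the minor side of $z$. This is trivial for the root. Suppose that it holds for $z$, and let $y$ be a child of $z$. If $\up y\cap Q_z=\emptyset$, then all vertices of $\up y$ on the minor side of $z$ belong to $\up z$. Thus one of the two sides contains at most $m$ vertices of $\up y$, as required. Otherwise, Theorem~\ref{thm-struct}(b) and~(\ref{eq-four}) give $|\up y|\le(t-1)+4$, and the minor side of $y$ contains at most half of these vertices. This proves the claim.

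Compute $k=\max(\chi(G[V_1]),\chi(G[V_2]))\le\chi(G)$, and color $G[V_1]$ and $G[V_2]$ using disjoint palettes of $k$ colors each. This gives a proper coloring $\psi$ of $G$, which need not be proper on $G'$. Starting from the root, we construct a coloring $\varphi$ with $k+m+4$ colors, maintaining the following invariant:
\begin{itemize}
\item[($\star$)] for each edge $uv$ of $G'$ with both ends colored by $\varphi$, we have $\varphi(u)=\varphi(v)$ if and only if $\psi(u)=\psi(v)$.
\end{itemize}
At the end, ($\star$) implies that $\varphi$ is a proper coloring of $G$.

Suppose that we have reached a node $z$, so that $\up z$ is colored. Let $S$ be the union of $\psi(\up z)$ with the palette of the major side of $z$. By the claim, $|S|\le k+m$. Since $\up z$ is a clique of $G'$, the invariant lets us choose an injection $\pi\colon S\to\{1,\ldots,k+m+4\}$ with $\pi(\psi(v))=\varphi(v)$ for all $v\in\up z$. At least four colors lie outside the image of $\pi$; call them \emph{spare}.

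Consider the graph formed by the vertices of $\beta(z)$ on the minor side and the edges of $G'$ between them that are monochromatic in $\psi$. Call a component of this graph \emph{free} if it is disjoint from $\up z$. Every vertex $v\in\beta(z)$ outside the free components has $\psi(v)\in S$, and we set $\varphi(v)=\pi(\psi(v))$. The free components are connected subgraphs of the planar graph $G'[Q_z]$. Contracting them and applying the algorithmic Four Color Theorem~\cite{rsst}, we give each of them a spare color so that components joined by an edge of $G'$ get different colors.

To verify ($\star$), it suffices to consider an edge $uv$ of $G'[\beta(z)]$. If neither end is in a free component, the condition holds because $\pi$ is injective. If both ends are in the same free component, they agree in both $\varphi$ and $\psi$. In the remaining case, exactly one end is in some free component $F$, and then the ends differ in both $\varphi$ and $\psi$.

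We have used at most $\chi(G)+m+4=\chi(G)+\lfloor(t+11)/2\rfloor$ colors. The last assertion of the theorem follows since $K_n$ is $(n-4)$-apex.
\end{proof}

\section{Non-approximability}\label{sec-hard}

We use a flexible version of the tree-like product of Dvo\v{r}\'ak and Kawarabayashi~\cite{dk}. A \emph{ported graph} is a graph with a non-empty set of \emph{ports}, each a sequence of distinct vertices. Its \emph{closure} is obtained by making each port a clique. Let $\eta(G)$ be the order of a largest clique minor in the closure of $G$. An ordinary graph is regarded as ported, with its single vertices as the ports. A port is \emph{rainbow} in a coloring if its vertices have pairwise distinct colors.

To \emph{graft} a ported graph $J$ onto $G$, we take a new copy $J_S$ of $J$ for each port $S$ of $G$ and add some specified edges between $S$ and $J_S$. The new ports are the concatenations of $S$ with the ports of $J_S$. The new closure is a subgraph of a clique-sum of the closure of $G$ and of joins of $K_{|S|}$ with the closure of $J$. Hence, if the ports of $G$ have length at most $s$, the resulting ported graph $G^*$ satisfies
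\begin{equation}\label{eq-graft}
\eta(G^*)\le\max\bigl(\eta(G),\,s+\eta(J)\bigr).
\end{equation}
Replacing the ports by some of their subsequences does not increase $\eta$. The constructions below use a bounded number of these operations, with ports of bounded length, and so they take polynomial time.

The use of Kneser graphs to amplify the hardness of $3$-coloring goes back to Garey and Johnson~\cite{gj}.

\begin{lemma}\label{lemma-block}
Fix $m\ge6$. Given a planar graph $J$, we can construct in polynomial time a ported graph $M$ with ports of length $2m-4$ and with $\eta(M)<m^3$, such that $\chi(M)\le m$ if $J$ is $3$-colorable, and every proper coloring of $M$ has a rainbow port otherwise.
\end{lemma}
\begin{proof}
Start with a clique $a_1,\ldots,a_m$, which is also the only port. For each $3$-element set $I\subseteq\{1,\ldots,m\}$ in turn, graft $J$, and write $x_I$ for the vertex by which a port is extended in this step. Join all vertices of each new copy of $J$ to the vertices $a_i$ with $i\notin I$, and to the earlier vertices $x_{I'}$ of its port with $I'\cap I=\emptyset$. Finally, replace the ports by all their subsequences of length $2m-4$. By~(\ref{eq-graft}), we have $\eta(M)\le m+\binom m3+3<m^3$.

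If $J$ is $3$-colorable, give $a_i$ the color $i$, and color the copies of $J$ added for $I$ with the three colors in $I$. This is a proper $m$-coloring.

Suppose that $J$ is not $3$-colorable, and consider a proper coloring of $M$. For each $I$ in turn, look at the copy of $J$ grafted at the port selected so far. Select in it a vertex $x_I$ whose color is not among the three colors of the vertices $a_i$ with $i\in I$. As $x_I$ is adjacent to the other $a_i$, its color does not appear on the initial clique at all. The selected vertices $x_I$ and $x_{I'}$ are adjacent whenever $I\cap I'=\emptyset$. By Lov\'asz's theorem on Kneser graphs~\cite{lovasz}, they use at least $m-4$ colors. Together with $a_1,\ldots,a_m$, this gives a rainbow port of length $2m-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
By choosing $C$ large, we may assume that $n$ is large. Let $m=\lceil n^{1/4}\rceil$ and $q=\lfloor(n-m^3)/(2m)\rfloor$. Given a planar graph $J$, let $M$ be as in Lemma~\ref{lemma-block}. Obtain $G$ from $M$ by grafting $M$ a further $q-1$ times, always joining the new copy completely to its port. By~(\ref{eq-graft}), we have $\eta(G)<2qm+m^3\le n$, so $G$ is $K_n$-minor-free.

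If $J$ is $3$-colorable, then a separate palette for each of the $q$ rounds shows that $\chi(G)\le qm$. Otherwise, in any proper coloring of $G$ we can follow rainbow ports through the $q$ rounds, and thus $\chi(G)\ge q(2m-4)$. The difference between these bounds is $q(m-4)=n/2-O(n^{3/4})$. An algorithm with a smaller error would decide $3$-colorability of planar graphs, which is NP-hard~\cite{gjs}.
\end{proof}

To avoid triangles, we join the ends of each edge to different sets that carry the same colors, in the spirit of Zykov's construction~\cite{zykov}.

\begin{proof}[Proof of Theorem~\ref{thm-trfree}]
By~\cite[Lemma~14]{dk}, it is NP-hard to decide whether a triangle-free $K_{12}$-minor-free graph $J$ is $3$-colorable. Such graphs have bounded degeneracy, so we can greedily partition $V(J)$ into independent sets $U_1,\ldots,U_r$ for an absolute constant $r$.

We construct triangle-free ported graphs $G_0,\ldots,G_q$, with $\eta(G_i)$ bounded in terms of $q$, such that the ports of $G_i$ are independent sets of size $4i$ and the following holds. If $J$ is $3$-colorable, then $\chi(G_i)\le3i$. Otherwise, every proper coloring of $G_i$ with colors from $\{1,\ldots,4q-1\}$ has a rainbow port. For $i=q$ no such port can exist, so $G_q$ proves the theorem.

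Let $G_0$ be the null graph with one empty port. Given $G_i$, let $p=r2^{4q}+1$, and graft $G_i$ onto $G_i$ a total of $p-1$ times, adding no edges. Each port is now a concatenation of $p$ ports from distinct copies of $G_i$. Replace it by all concatenations $S_0S_1\ldots S_r$ of $r+1$ of these $p$ ports. Then graft $J$ four times, each time joining the set $U_j$ of the new copy completely to $S_j$ for $j=1,\ldots,r$. Finally, replace each port $S_0S_1\ldots S_rx_1x_2x_3x_4$ by $S_0x_1x_2x_3x_4$. Let $G_{i+1}$ be the result.

The new ports are independent, and $\eta(G_{i+1})$ is bounded by~(\ref{eq-graft}). No triangle is created, since $J$ is triangle-free, each $S_j$ is independent, and adjacent vertices of a copy of $J$ are joined to disjoint sets. If $J$ is $3$-colorable, we use the same $3i$ colors on all copies of $G_i$ and three further colors on all the new copies of $J$.

Suppose that $J$ is not $3$-colorable, and consider a proper coloring of $G_{i+1}$ from $\{1,\ldots,4q-1\}$. Follow rainbow ports through $p$ successive copies of $G_i$. By the pigeonhole principle, some $r+1$ of them, say $S_0,\ldots,S_r$, carry the same set of colors. In each of the next four rounds, the copy of $J$ grafted at the port selected so far avoids these colors and uses at least four others. Hence we can successively select $x_1,\ldots,x_4$ with distinct colors, and the port $S_0x_1x_2x_3x_4$ is rainbow.
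\end{proof}

\end{document}
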